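\documentclass[11pt,a4paper]{article}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\DeclareMathOperator{\diag}{diag}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\crit}{\mathrm{crit}}
\newcommand{\Cau}{\mathcal C}
\newcommand{\Top}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\pp}{\mathbf p}
\newcommand{\qq}{\mathbf q}
\renewcommand{\Re}{\mathrm{Re}\,}
\renewcommand{\Im}{\mathrm{Im}\,}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{rhp}[theorem]{RH problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{The tacnode limit of non-intersecting Brownian motions\\ by comparison with two independent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

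\begin{document}
\maketitle

\begin{abstract}
Delvaux, Kuijlaars and Zhang proved that the correlation kernel of two touching
groups of non-intersecting Brownian motions has a double scaling limit given by
a $4\times4$ Riemann-Hilbert problem. We give a short proof of their theorem for
all values of the parameters, including the solvability of the limiting problem.
We divide the Riemann-Hilbert matrix for finite $n$ by the explicit matrix that
describes two independent groups. The quotient has a single jump, on the real
line, which converges by the classical edge asymptotics of the Hermite functions.
The limiting jump leads to an invertible integral operator because the ranges of
two Airy projections intersect trivially. No steepest descent analysis of a
Riemann-Hilbert problem and no Lax pair is needed.
\end{abstract}

\setcounter{tocdepth}{2}\tableofcontents

\section{Introduction}

Take $n$ Brownian bridges of variance $1/n$, conditioned never to meet, and let
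them form two groups, each with its own starting point and ending point. If the
groups are far apart, then for large $n$ they fill two disjoint ellipses in the
time-space plane. If they are close, they merge for a while. In the borderline
case the two ellipses touch at one point, called a tacnode.

The limit of the correlation kernel at the tacnode was found by Delvaux, Kuijlaars
and Zhang \cite{DKZ} in terms of a $4\times4$ Riemann-Hilbert (RH) problem. They
prove solvability of this problem by a steepest descent analysis for a large
parameter, an index argument and a vanishing lemma. Convergence comes from a second
steepest descent analysis. It involves signed equilibrium measures, two kinds of
lenses, and a local parametrix on a shrinking disk whose mismatch with the global
parametrix is removed by a further transformation.

Another line of work, begun by Adler, Ferrari and van Moerbeke \cite{AFvM} for
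random walks, describes the tacnode by Airy resolvents. Johansson \cite{Joh}
derived a formula for the Brownian kernel at finite $n$ from Schur polynomials and
the Geronimo-Case/Borodin-Okounkov identity, and computed its limit in the
symmetric case. Ferrari and Vet\H o \cite{FV} treated groups of different sizes by
a saddle point analysis of that formula. Delvaux \cite{Del} then identified their
limit with the RH kernel, using the solvability of the RH problem, its Lax pair
and the Tracy-Widom identities. Explicit formulas for the whole RH matrix, again
through its differential equations, are due to Kuijlaars \cite{Kui} and to Liechty
and Wang \cite{LW}.

Our purpose is to give a proof that needs neither of these developments. If the two
groups ignored each other, the RH matrix would be a direct sum of two $2\times2$
matrices built from Hermite functions. We divide by this direct sum. The quotient
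is not close to the identity matrix. However, each entry of its jump matrix minus
the identity is a product of a Hermite function of the first group and one of the
second group. The first factor decays on one side of the tacnode and the second on
the other side. So the jump is already localized at the tacnode, and it has a
limit there. One invertibility statement, Proposition~\ref{prop:invertible}, then
gives both the solvability of the limiting RH problem and the convergence to it.

Several ingredients are borrowed. The reduction of the ten jumps of the tacnode
problem to one constant jump on the real line is from \cite[Section~4]{DKZ}; we
run it backwards. The link between nilpotent jumps and integral operators is the
theory of Its, Izergin, Korepin and Slavnov \cite{IIKS}, whose $2\times2$ Airy
case is used in \cite{Kui}. Comparing an RH problem with an exactly solvable one,
so as to avoid a local parametrix, is also a known device; see Conway and Deift
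\cite{CD} and the related work \cite{Pio}. I have not found the present argument
for the tacnode in the literature.

\section{Statement of results}

We recall the setting of \cite{DKZ} and then state the two theorems to be proved.
Throughout, $e_1,\ldots,e_4$ is the standard basis of $\mathbb C^4$,
$E_{i,j}=e_ie_j^T$, $\sigma_3=\diag(1,-1)$, and
\[ \eps_1=-1,\qquad \eps_2=1. \]

\subsection{Correlation kernel and the Riemann-Hilbert problem}

Let $a_1>a_2$, $b_1>b_2$ and $n=n_1+n_2$. Among $n$ non-intersecting Brownian
motions of variance $1/n$ per unit time, let $n_j$ go from $a_j$ at time $0$ to
$b_j$ at time $1$. For $t\in(0,1)$ put
\[
 w_{1,j}(x)=e^{-\frac{n}{2t}(x^2-2a_jx)},\qquad
 w_{2,j}(x)=e^{-\frac{n}{2(1-t)}(x^2-2b_jx)},\qquad j=1,2.
\]
The positions at time $t$ form a determinantal point process with kernel
$K_n(x,y)=\sum_{k=1}^n\phi_{1,k}(x)\phi_{2,k}(y)$. Here $(\phi_{i,k})_k$ is a basis
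of the span of the functions $x^lw_{i,j}(x)$, $0\le l<n_j$, $j=1,2$, and the two
bases are biorthogonal in $L^2(\mathbb R)$.

\begin{rhp}\label{rhp:Y}
Find $Y:\mathbb C\setminus\mathbb R\to\mathbb C^{4\times4}$ such that:
\begin{enumerate}
\item[\rm(1)] $Y$ is analytic.
\item[\rm(2)] Its boundary values from above and below satisfy
$Y_+=Y_-\big(I+\sum_{j,k=1}^2w_{1,j}w_{2,k}E_{j,k+2}\big)$.
\item[\rm(3)] $Y(x)=(I+O(1/x))\diag(x^{n_1},x^{n_2},x^{-n_1},x^{-n_2})$ as $x\to\infty$.
\end{enumerate}
\end{rhp}

Our starting point, as in \cite{DKZ}, is the Christoffel-Darboux formula of Daems
and Kuijlaars \cite{DK}. RH problem~\ref{rhp:Y} has a unique solution, its entries
are polynomials or Cauchy transforms of sums of polynomials times Gaussians, and
\begin{equation}\label{eq:CD}
 K_n(x,y)=\frac{1}{2\pi i(x-y)}
 \begin{pmatrix}0&0&w_{2,1}(y)&w_{2,2}(y)\end{pmatrix}Y_+^{-1}(y)Y_+(x)
 \begin{pmatrix}w_{1,1}(x)\\w_{1,2}(x)\\0\\0\end{pmatrix}.
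\end{equation}
In view of the form of the entries, condition (3) holds uniformly up to the real line.

\subsection{Double scaling limit}\label{subsec:scaling}

Fix $p_1^*,p_2^*>0$ with sum $1$, and $a_1^*>a_2^*$, $b_1^*>b_2^*$ with critical separation,
\begin{equation}\label{eq:critical}
 (a_1^*-a_2^*)(b_1^*-b_2^*)=\big(\sqrt{p_1^*}+\sqrt{p_2^*}\big)^2 .
\end{equation}
For real constants $L_1,\ldots,L_4$ we let
\begin{equation}\label{eq:scaling}
 \frac{n_j}{n}=p_j^*+O(1/n),\qquad a_j=a_j^*+L_jn^{-2/3},\qquad b_j=b_j^*+L_{j+2}n^{-2/3}.
\end{equation}
The time and place of tangency are given by
\begin{gather}
 t=t_{\crit}=\frac{a_1^*-a_2^*}{(a_1^*-a_2^*)+(b_1^*-b_2^*)},\qquad c=\frac1{\sqrt{t(1-t)}},\label{eq:tcrit}\\
 x_{\crit}=(1-t)a_j^*+tb_j^*+2\eps_j\sqrt{p_j^*}/c.\label{eq:xcrit}
\end{gather}
We also need the constants
\begin{gather}
 c_2=\frac c2\big[t(b_j^*-x_{\crit})-(1-t)(a_j^*-x_{\crit})\big],\label{eq:c2}\\
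 r_j=(p_j^*)^{1/4},\qquad
 s_j=-\eps_jr_j\,\frac{(b_1^*-b_2^*)L_j+(a_1^*-a_2^*)L_{j+2}}{2(\sqrt{p_1^*}+\sqrt{p_2^*})}.\label{eq:rs}
\end{gather}
By \eqref{eq:critical} and \eqref{eq:tcrit}, neither $x_{\crit}$ nor $c_2$ depends on $j$, and
\begin{equation}\label{eq:s-alt}
 2s_j/r_j=-\eps_jc\,\big((1-t)L_j+tL_{j+2}\big).
\end{equation}

\subsection{The tacnode Riemann-Hilbert problem}

Let $0<\varphi_1<\varphi_2<\pi/3$. Let $\Gamma_0,\ldots,\Gamma_4$ be the rays from
the origin with arguments $0,\varphi_1,\varphi_2,\pi-\varphi_2,\pi-\varphi_1$, and let
$\Gamma_{k+5}=-\Gamma_k$. The rays are oriented outwards, with the $+$ side on the
left. Denote by $\Omega_k$ the sector between $\Gamma_k$ and $\Gamma_{k+1}$, where
$\Gamma_{10}=\Gamma_0$. The jump matrices are
\begin{align*}
 J_0&=E_{1,3}-E_{3,1}+E_{2,2}+E_{4,4},& J_5&=E_{4,2}-E_{2,4}+E_{1,1}+E_{3,3},\\
 J_1=J_9&=I+E_{3,1},& J_4=J_6&=I-E_{4,2},\\
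 J_2=J_8^{-1}&=I-E_{2,1}+E_{3,4},& J_3=J_7^{-1}&=I+E_{1,2}-E_{4,3}.
\end{align*}
With principal branches, put
$\theta_j(\zeta)=\frac23r_j(\eps_j\zeta)^{3/2}+2s_j(\eps_j\zeta)^{1/2}$ and
\begin{multline*}
 \mathcal E(\zeta)=\diag\big((-\zeta)^{-1/4},\zeta^{-1/4},(-\zeta)^{1/4},\zeta^{1/4}\big)\\
 \times\frac1{\sqrt2}\begin{pmatrix}1&0&-i&0\\0&1&0&i\\-i&0&1&0\\0&i&0&1\end{pmatrix}
 \diag\big(e^{-\theta_1},e^{-\theta_2},e^{\theta_1},e^{\theta_2}\big).
\end{multline*}

\begin{rhp}\label{rhp:M}
Find $M:\mathbb C\setminus\bigcup_k\Gamma_k\to\mathbb C^{4\times4}$ such that:
\begin{enumerate}
\item[\rm(1)] $M$ is analytic.
\item[\rm(2)] $M$ has boundary values on each $\Gamma_k$, and $M_+=M_-J_k$ there.
\item[\rm(3)] $M(\zeta)=\big(I+M_1\zeta^{-1}+M_2\zeta^{-2}+O(\zeta^{-3})\big)\mathcal E(\zeta)$
as $\zeta\to\infty$, with constant matrices $M_1,M_2$.
\item[\rm(4)] $M$ is bounded near the origin.
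\end{enumerate}
\end{rhp}

The next result is \cite[Theorem~2.3]{DKZ}. The limiting kernel cannot be defined
without it, so we prove it as well.

\begin{theorem}\label{thm:existence}
(Existence:) For all $r_1,r_2>0$ and $s_1,s_2\in\mathbb R$, RH problem~\ref{rhp:M}
has exactly one solution.
\end{theorem}

Theorem~\ref{thm:existence} is proved in Section~\ref{sec:existence}.

\subsection{Critical limit of the correlation kernel}

\begin{definition}
Let $\widehat M$ be the analytic continuation of $M$ from the sector $\Omega_2$.
For $u,v\in\mathbb R$ we put
\begin{equation}\label{eq:tacnode}
 K^{tacnode}(u,v;r_1,r_2,s_1,s_2)
 =\frac{(e_3+e_4)^T\,\widehat M^{-1}(v)\,\widehat M(u)\,(e_1+e_2)}{2\pi i(u-v)},
\end{equation}
extended to $u=v$ by continuity.
\end{definition}

The main theorem is \cite[Theorem~2.7]{DKZ}.

\begin{theorem}\label{thm:main}
(Correlation kernel at the tacnode:) In the double scaling limit of
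Section~\ref{subsec:scaling},
\[
 \lim_{n\to\infty}\frac{e^{c_2n^{1/3}(u-v)}}{cn^{2/3}}\,
 K_n\Big(x_{\crit}+\frac{u}{cn^{2/3}},\,x_{\crit}+\frac{v}{cn^{2/3}}\Big)
 =K^{tacnode}(u,v;r_1,r_2,s_1,s_2),
\]
uniformly for $u,v$ in compact subsets of $\mathbb R$.
\end{theorem}

Theorem~\ref{thm:main} is proved in Section~\ref{sec:mainproof}.

\begin{remark}
Three formulas differ from their printed form in \cite{DKZ}. The arguments of
$\widehat M^{-1}$ and $\widehat M$ in \eqref{eq:tacnode} are interchanged there, a
misprint noted in \cite{Del}. The printed $x_{\crit}$ is the midpoint between the
centers of the two groups, which is the point of tangency only if $p_1^*=p_2^*$.
The proof in \cite{DKZ} uses the point of tangency \eqref{eq:xcrit} and places it
at the origin. Finally, the printed $c_2$ is \eqref{eq:c2} for $x_{\crit}=0$.
\end{remark}

\subsection{About the proofs}

Part~I treats the limiting problem. Section~\ref{sec:decoupled} describes the
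division by a direct sum, Section~\ref{sec:equation} solves the resulting integral
equation, and Section~\ref{sec:existence} builds $M$. Part~II applies the same
division to $Y$. Besides \eqref{eq:CD}, we quote only classical facts about Airy and
Hermite functions and about the Cauchy transform
\[ \Cau\phi(\zeta)=\frac1{2\pi i}\int_{\mathbb R}\frac{\phi(y)}{y-\zeta}\,dy . \]
Its boundary values
$\Cau_\pm\phi(x)=\pm\frac12\phi(x)+\frac1{2\pi i}\,\mathrm{p.v.}\!\int\frac{\phi(y)}{y-x}dy$
are bounded operators on $L^2(\mathbb R)$. If $\phi$ is a Schwartz function, then
$\Cau\phi$ and its derivatives are bounded and continuous up to $\mathbb R$ from
either side. In that case, iteration of
$\zeta\,\Cau\phi=\Cau(y\phi)-\frac1{2\pi i}\int\phi$ gives an asymptotic series for
$\Cau\phi$ in powers of $1/\zeta$, uniformly in $\mathbb C\setminus\mathbb R$.

The results of \cite{DKZ} on the Painlev\'e~II equation and on recurrence
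coefficients are not needed for Theorem~\ref{thm:main}, and are not reproved here.

\part{Construction of $M(\zeta)$}

\section{The decoupled parametrix}\label{sec:decoupled}

\subsection{Division by a direct sum}\label{subsec:division}

Both RH problems will be reduced to the constant jump
\[ J=I+(e_1+e_2)(e_3+e_4)^T \]
on the real line, oriented from left to right. For $2\times2$ matrices $P_1,P_2$,
let $P_1\oplus P_2$ be the $4\times4$ matrix that has $P_j$ in rows and columns
$j,j+2$ and zeros elsewhere.

\begin{definition}\label{def:block}
A \emph{block} is a $2\times2$ matrix function $\Psi$ on $\mathbb C\setminus\mathbb R$
that agrees in each half-plane with an entire function and satisfies
\[
 \Psi_+=\Psi_-\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad \det\Psi=\frac{i}{2\pi}.
\]
Given blocks $\Psi^{(j)}$ and real affine functions $z_j(\zeta)$ whose slopes have
signs $\eps_j$, we define
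\[ N(\zeta)=\sigma_3\Psi^{(1)}(z_1(\zeta))\sigma_3\ \oplus\ \Psi^{(2)}(z_2(\zeta)). \]
\end{definition}

Since $z_1$ exchanges the half-planes, we have $N_+=N_-(I+E_{1,3}+E_{2,4})$. The
first column $(A^{(j)},D^{(j)})^T$ of $\Psi^{(j)}$ is entire. So are the column and
row vectors
\begin{equation}\label{eq:fg}
\begin{aligned}
 f_j&:=Ne_j=A^{(j)}(z_j)\,e_j+\eps_jD^{(j)}(z_j)\,e_{j+2},\\
 g_j&:=\tfrac1{2\pi i}\,e_{j+2}^TN^{-1}=\eps_jD^{(j)}(z_j)\,e_j^T-A^{(j)}(z_j)\,e_{j+2}^T.
\end{aligned}
\end{equation}
They satisfy
\begin{equation}\label{eq:orth}
 g_j(x)f_j(x)=0,\qquad g_1(y)f_2(x)=g_2(y)f_1(x)=0\qquad\text{for all }x,y.
\end{equation}
Let $G=\diag(\gamma_1,\gamma_2,\gamma_1,\gamma_2)$, where $\gamma_1,\gamma_2$ are
entire functions without zeros and $\gamma_1/\gamma_2=e^{\tau\zeta}$ for a constant
$\tau$. Put
\begin{equation}\label{eq:W}
 W(x)=2\pi i\,\big(e^{\tau x}f_1(x)g_2(x)+e^{-\tau x}f_2(x)g_1(x)\big).
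\end{equation}
By \eqref{eq:orth} we have $Wf_j=0$, $g_jW=0$ and $W^2=0$ at every point.

\begin{rhp}\label{rhp:R}
Find $R:\mathbb C\setminus\mathbb R\to\mathbb C^{4\times4}$ such that:
\begin{enumerate}
\item[\rm(1)] $R$ is analytic, and continuous up to $\mathbb R$ from either side.
\item[\rm(2)] $R_+=R_-(I+W)$ on $\mathbb R$.
\item[\rm(3)] $R(\zeta)=I+O(1/\zeta)$ uniformly as $\zeta\to\infty$.
\end{enumerate}
\end{rhp}

\begin{lemma}\label{lem:division}
Suppose that $R$ satisfies {\rm(1)} and {\rm(3)}, and let $X=\Lambda RNG$ with a
constant invertible matrix $\Lambda$. Then $X_+=X_-J$ if and only if $R$ satisfies
{\rm(2)}. In that case $\det R=1$, the vectors
\[ \pp=R\,(e^{\tau\zeta}f_1+f_2),\qquad \qq=(e^{-\tau\zeta}g_1+g_2)\,R^{-1} \]
are entire, $\qq(\zeta)\pp(\zeta)=0$, and
\begin{equation}\label{eq:kernelpq}
 \frac{(e_3+e_4)^TX_+^{-1}(v)X_+(u)(e_1+e_2)}{2\pi i(u-v)}
 =\frac{\gamma_2(u)}{\gamma_2(v)}\,\frac{\qq(v)\pp(u)}{u-v}.
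\end{equation}
\end{lemma}

\begin{proof}
We have $J=(I+E_{1,3}+E_{2,4})(I+E_{1,4}+E_{2,3})$, and the first factor commutes
with $G$. Hence
\[ N_-GJ=N_+G(I+E_{1,4}+E_{2,3})=(I+W)N_+G, \]
which is the stated equivalence. As $W^2=0$, the function $\det R$ has no jump, and
it equals $1$ by Liouville's theorem. As $Wf_j=0$ and $g_jW=0$, the vectors $Rf_j$
and $g_jR^{-1}$ have no jump either. The last two claims follow from
\eqref{eq:orth} and \eqref{eq:fg}.
\end{proof}

\subsection{The Airy block}

For $\pm\Im z>0$ define
\[
 \Psi(z)=\begin{pmatrix}\Ai(z)&B_\pm(z)\\ \Ai'(z)&B_\pm'(z)\end{pmatrix},\qquad
 B_\pm(z)=\pm e^{\pm\pi i/3}\Ai(e^{\mp2\pi i/3}z).
\]
This is a block, by the connection formula $B_+-B_-=\Ai$ and the Wronskians in
\cite[\S9.2]{DLMF}. In the rest of Part~I we fix $r_j>0$, $s_j\in\mathbb R$ and take
\begin{equation}\label{eq:airydata}
 \Psi^{(1)}=\Psi^{(2)}=\Psi,\qquad z_j(\zeta)=r_j^{2/3}(\eps_j\zeta+2s_j/r_j),\qquad G=I,\qquad\tau=0.
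\end{equation}

We record the usual Airy asymptotics after a shift of the variable. Let
$U=\frac1{\sqrt2}\left(\begin{smallmatrix}1&i\\i&1\end{smallmatrix}\right)$. Put
$Q(\zeta)=I$ for $|\arg\zeta|<\pi-\varphi_1$, and
$Q(\zeta)=\left(\begin{smallmatrix}1&0\\\mp1&1\end{smallmatrix}\right)$ for
$\pi-\varphi_1<\pm\arg\zeta<\pi$.

\begin{lemma}\label{lem:airy}
Let $r>0$, $s\in\mathbb R$, $z=r^{2/3}(\zeta+2s/r)$ and
$\theta=\frac23r\zeta^{3/2}+2s\zeta^{1/2}$. There are constant matrices
$\Lambda(r,s),\Phi_1,\Phi_2,\ldots$, the first one invertible, such that uniformly as
$\zeta\to\infty$,
\[
 \Lambda(r,s)\Psi(z)Q(\zeta)\sim\Big(I+\sum_{k\ge1}\Phi_k\zeta^{-k}\Big)\zeta^{-\sigma_3/4}Ue^{-\theta\sigma_3}.
\]
\end{lemma}

\begin{proof}
For $|\arg z|\le\pi-\delta$, the functions $2\sqrt\pi z^{1/4}e^{\frac23z^{3/2}}\Ai(z)$ and
$-2\sqrt\pi z^{-1/4}e^{\frac23z^{3/2}}\Ai'(z)$ have asymptotic series in $z^{-3/2}$ with
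constant term $1$ \cite[\S9.7]{DLMF}. These apply to every entry of $\Psi Q$,
because near the negative axis $Q$ replaces $\Ai$ by
$\Ai\mp B_\pm=e^{\mp\pi i/3}\Ai(e^{\mp4\pi i/3}z)$. Now $z^{-3/2}$ and
$\frac23z^{3/2}-\theta$ are odd power series in $\zeta^{-1/2}$, while $(z/\zeta)^{1/4}$ is
an even one. Substitution gives
\[
 \sqrt{2\pi}\begin{pmatrix}r^{1/6}&0\\0&-ir^{-1/6}\end{pmatrix}\Psi(z)Q(\zeta)e^{\theta\sigma_3}
 \sim\frac{\zeta^{-\sigma_3/4}}{\sqrt2}
 \begin{pmatrix}\alpha_e-\alpha_o&i(\alpha_e+\alpha_o)\\i(\beta_e-\beta_o)&\beta_e+\beta_o\end{pmatrix}.
\]
Here $\alpha_e,\beta_e$ are even series in $\zeta^{-1/2}$ with constant term $1$,
$\alpha_o,\beta_o$ are odd series, and none depends on the sector. The right-hand side equals
\[
 \begin{pmatrix}\alpha_e&i\zeta^{-1/2}\alpha_o\\-i\zeta^{1/2}\beta_o&\beta_e\end{pmatrix}\zeta^{-\sigma_3/4}U.
\]
The first factor is a series in $1/\zeta$ whose constant term is triangular with unit
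diagonal. Multiply on the left by the inverse of that term.
\end{proof}

\section{Solution of the Riemann-Hilbert problem for $R$}\label{sec:equation}

\subsection{Two Airy projections}

By \eqref{eq:fg} and the integral formula for the Airy kernel \cite{TW},
\begin{equation}\label{eq:Pi}
 \Pi_j(x,y):=\frac{g_j(y)f_j(x)}{x-y}
 =r_j^{2/3}\int_0^\infty\Ai(z_j(x)+\lambda)\Ai(z_j(y)+\lambda)\,d\lambda.
\end{equation}
The Fourier transform of $\Ai$ is $e^{ik^3/3}$, which has modulus one. Therefore the Airy transform
\[ \mathcal A_jh(\lambda)=r_j^{1/3}\int_{\mathbb R}\Ai(z_j(x)+\lambda)h(x)\,dx \]
extends from $L^1\cap L^2$ to a unitary operator on $L^2(\mathbb R)$. Thus
\eqref{eq:Pi} is the kernel of the orthogonal projection $\Pi_j$ onto
\[ \mathcal H_j=\{h\in L^2(\mathbb R):\mathcal A_jh=0\text{ on }(-\infty,0)\}, \]
and $\Pi_j(\cdot,y)$ is an element of $\mathcal H_j$ of norm $\Pi_j(y,y)^{1/2}$.

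The Airy asymptotics give the following decay property.
\begin{itemize}
\item[(D)] The functions $f_j(x)$, $g_j(x)$, $\Pi_j(x,x)$ and their derivatives grow
at most polynomially on $\mathbb R$, and they decay faster than any exponential as
$\eps_jx\to+\infty$.
\end{itemize}
In particular $W$ is a Schwartz function.

\begin{lemma}\label{lem:intersection}
We have $\mathcal H_1\cap\mathcal H_2=\{0\}$.
\end{lemma}

\begin{proof}
If $h$ is in both spaces, then $|h(x)|\le\|h\|_2\,\Pi_j(x,x)^{1/2}$ for both $j$. By
(D), $h$ decays faster than any exponential in both directions. The formula
$\Ai(z)=\frac1{2\pi}\int_{\mathbb R+i}e^{ik^3/3+ikz}dk$ shows that
$|\Ai(z+\lambda)|\le Ce^{-z}$ for real $z$ and $\lambda$ in a compact subset of
$\mathbb C$. Hence $\mathcal A_2h$ is entire. It vanishes on a half-line, so $h=0$.
\end{proof}

\subsection{The integral equation}

The function $R=I+\Cau\rho$ has the jump $I+W$ precisely when
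\begin{equation}\label{eq:SIE}
 \rho=W+\Top\rho,\qquad \Top\rho:=(\Cau_-\rho)W .
\end{equation}
The operator $\Top$ is bounded on matrix-valued $L^2(\mathbb R)$ and acts row by row.

\begin{proposition}\label{prop:invertible}
The operator $1-\Top$ has a bounded inverse, and $\rho=(1-\Top)^{-1}W$ is a Schwartz function.
\end{proposition}

\begin{proof}
\emph{Step 1: $\Top^2$ is compact.} Let $\phi\in L^2$ and $\mu=\Cau_-\phi$. Since $W(x)^2=0$,
\[
 \Top^2\phi(x)=\frac1{2\pi i}\Big(\int_{\mathbb R}\mu(y)\,\frac{W(y)-W(x)}{y-x}\,dy\Big)W(x).
\]
The difference quotient and each of its $x$-derivatives are $O((1+|x-y|)^{-1})$,
because all derivatives of $W$ are bounded. So $\Top^2$ is a Hilbert-Schmidt operator,
and $\Top^2\phi$ is a Schwartz function.

\emph{Step 2: $\pm1$ are not eigenvalues.} Let $\phi\in L^2$ be a row vector with
$\phi=\pm\Top\phi$, and define the scalar functions $h_j=(\Cau_-\phi)f_j$. Then
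$\phi=\pm2\pi i\,(h_1g_2+h_2g_1)$. Insert this in the definition of $h_j$. By
\eqref{eq:orth} and \eqref{eq:Pi},
\begin{equation}\label{eq:h12}
 h_1(x)=\mp\int_{\mathbb R}\Pi_1(x,y)h_2(y)\,dy,\qquad
 h_2(x)=\mp\int_{\mathbb R}\Pi_2(x,y)h_1(y)\,dy.
\end{equation}
By (D) the function $|f_2(y)|\,\Pi_1(y,y)^{1/2}$ is in $L^2$, so
$\int\|\Pi_1(\cdot,y)\|_2\,|h_2(y)|\,dy<\infty$. The first integral therefore converges
in $\mathcal H_1$, and $h_1\in\mathcal H_1$. Likewise $h_2\in\mathcal H_2$. Now
\eqref{eq:h12} reads $h_1=\mp\Pi_1h_2$, $h_2=\mp\Pi_2h_1$, whence
$\|h_1\|_2\le\|h_2\|_2\le\|h_1\|_2$. Thus $\|\Pi_1h_2\|_2=\|h_2\|_2$, which means that
$h_2\in\mathcal H_1$. Lemma~\ref{lem:intersection} gives $h_2=0$, and then $h_1=0$ and $\phi=0$.

\emph{Step 3: conclusion.} By the Fredholm alternative $1-\Top^2$ is invertible, and
hence so is $1-\Top$. In $\rho=W+\Top W+\Top^2\rho$ each term is a Schwartz function.
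\end{proof}

From now on $R=I+\Cau\rho$ with this $\rho$. It solves RH problem~\ref{rhp:R} for the
data \eqref{eq:airydata}, and it has a uniform asymptotic series in powers of $1/\zeta$.

\section{Proof of Theorem~\ref{thm:existence}}\label{sec:existence}

With $\Lambda=\sigma_3\Lambda(r_1,s_1)\sigma_3\oplus\Lambda(r_2,s_2)$ we define
\begin{equation}\label{eq:M}
 M=\Lambda\,R\,N\,S\,\widetilde Q,
\end{equation}
where $S$ and $\widetilde Q$ are the following piecewise constant matrices:
\[
\begin{array}{c|cccccccccc}
 &\Omega_0&\Omega_1&\Omega_2&\Omega_3&\Omega_4&\Omega_5&\Omega_6&\Omega_7&\Omega_8&\Omega_9\\\hline
 S&J_2^{-1}&J_2^{-1}&I&J_3&J_3&J_3&J_3&I&J_2^{-1}&J_2^{-1}\\
 \widetilde Q&J_1^{-1}&I&I&I&J_4&J_4^{-1}&I&I&I&J_1
\end{array}
\]
Conditions (1) and (4) of RH problem~\ref{rhp:M} are clear.

\subsubsection*{Step 1: the jumps}

The jumps on the eight non-real rays can be read from the table. On the real line
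$\Lambda RN$ has the jump $J$, by Lemma~\ref{lem:division}. So the conditions on
$\Gamma_0$ and $\Gamma_5$ amount to
\[ J_2^{-1}(J_1J_0J_1)J_2=J,\qquad J_3(J_4J_5J_4)J_3^{-1}=J^{-1}. \]
These hold since $J_1J_0J_1=I+E_{1,3}$ and $J_4J_5J_4=I-E_{2,4}$, while
$J_2^{-1}e_1=J_3e_2=e_1+e_2$ and $e_3^TJ_2=e_4^TJ_3^{-1}=(e_3+e_4)^T$.

\subsubsection*{Step 2: the behavior at infinity}

Write
\[ M=(\Lambda R\Lambda^{-1})\,(\Lambda NSN^{-1}\Lambda^{-1})\,(\Lambda N\widetilde Q). \]
The first factor has an asymptotic series in $1/\zeta$ with constant term $I$. Since
$\widetilde Q(\zeta)=\sigma_3Q(-\zeta)\sigma_3\oplus Q(\zeta)$, Lemma~\ref{lem:airy} shows that
the third factor is such a series times $\mathcal E(\zeta)$. It remains to see that
$N(S-I)N^{-1}$ is exponentially small.

Let $\varphi=\arg\zeta$. For $|\varphi|<\varphi_2$ we have $S-I=E_{2,1}-E_{3,4}$. Each entry of
$N(S-I)N^{-1}$ is then a constant multiple of an entry in the first column of $\Psi(z_2)$
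times an entry in the second column of $\Psi(z_1)$. Multiplication by $Q$ does not
change second columns, so Lemma~\ref{lem:airy} bounds these products by
$C|\zeta|^{1/2}|e^{\theta_1-\theta_2}|$. Moreover,
\[
 \Re(\theta_1-\theta_2)=-\tfrac23|\zeta|^{3/2}\big(r_1\sin\tfrac{3|\varphi|}2+r_2\cos\tfrac{3\varphi}2\big)+O(|\zeta|^{1/2}),
\]
and the bracket is at least $r_2\cos(3\varphi_2/2)>0$. For $|\arg(-\zeta)|<\varphi_2$ we have
$S-I=E_{1,2}-E_{4,3}$, and the same estimate applies with the indices $1,2$ exchanged.
Elsewhere $S=I$. This proves condition (3).

\subsubsection*{Step 3: uniqueness}

We have $\det J_k=\det\mathcal E=1$, so every solution has determinant $1$ by
Liouville's theorem. The quotient of two solutions is then entire and tends to $I$.
This proves Theorem~\ref{thm:existence}. \qed

\medskip

By \eqref{eq:M}, $\widehat M=\Lambda RN$ in the upper half-plane. Thus
\eqref{eq:kernelpq} yields
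\begin{equation}\label{eq:tacnodepq}
 K^{tacnode}(u,v)=\frac{\qq(v)\pp(u)}{u-v},\qquad \pp=R(f_1+f_2),\quad\qq=(g_1+g_2)R^{-1}.
\end{equation}

\part{Convergence of the correlation kernel}

In this part $r_j,s_j$ are given by \eqref{eq:rs}. The symbols
$z_j,f_j,g_j,W,\Top,\rho,R,\pp,\qq$ keep referring to the Airy data
\eqref{eq:airydata}. Their analogues for finite $n$ carry a subscript $n$.

\section{The Hermite block}

\subsection{Definition}

Let $P_m(\xi)=\kappa_m\xi^m+\cdots$ be the orthonormal polynomials for the weight
$w(\xi)=e^{-\xi^2/2}$, so that $\kappa_m=(2\pi)^{-1/4}(m!)^{-1/2}$. Let
$\psi_m=P_m\,e^{-\xi^2/4}$. For $m\ge1$ we write
\[ \nu=m+\tfrac12,\qquad \xi=2\nu^{1/2}+\nu^{-1/6}z. \]

\begin{definition}
We define
\[
 \Psi_m(z)=\begin{pmatrix}\nu^{1/12}&0\\-\nu^{5/12}&\nu^{-1/12}\sqrt m\end{pmatrix}
 \begin{pmatrix}P_m(\xi)&\Cau(P_mw)(\xi)\\P_{m-1}(\xi)&\Cau(P_{m-1}w)(\xi)\end{pmatrix}
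 e^{-\xi^2\sigma_3/4}.
\]
\end{definition}

The middle factor is the matrix of Fokas, Its and Kitaev \cite{FIK}, up to normalization.
Its jump is $\left(\begin{smallmatrix}1&w\\0&1\end{smallmatrix}\right)$. By orthogonality,
\begin{equation}\label{eq:hermiteinfty}
 \Psi_m(z)=\big(F_m+O(1/\xi)\big)\,\xi^{m\sigma_3}e^{-\xi^2\sigma_3/4}\qquad\text{uniformly as }\xi\to\infty,
\end{equation}
with a constant matrix $F_m$ of determinant
$-\sqrt m\,\kappa_m/(2\pi i\,\kappa_{m-1})=i/(2\pi)$. Liouville's theorem gives
$\det\Psi_m=i/(2\pi)$, so $\Psi_m$ is a block.

Let $(A_m,D_m)^T$ be its first column. The identities
$\psi_m'=\sqrt m\,\psi_{m-1}-\frac\xi2\psi_m$ and $\psi_m''=(\frac{\xi^2}4-\nu)\psi_m$ give
\begin{gather}
 A_m(z)=\nu^{1/12}\psi_m(\xi),\qquad D_m(z)=A_m'(z)+\tfrac12\nu^{-1/3}zA_m(z),\label{eq:AD}\\
 A_m''=VA_m,\qquad V(z)=z+\tfrac14\nu^{-2/3}z^2.\label{eq:ode}
\end{gather}

\subsection{Large $m$ behavior}

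The Plancherel-Rotach formula at the edge states that
$m^{1/12}\psi_m(2m^{1/2}+m^{-1/6}z)\to\Ai(z)$, uniformly on compact subsets of
$\mathbb C$; see \cite[Theorem~8.22.9]{Sze} or \cite[Lemma~3.7.2]{AGZ}. Using $\nu$
instead of $m$ in the scaling changes $z$ by $o(1)$. Hence
\begin{equation}\label{eq:PR}
 A_m\to\Ai,\qquad A_m'\to\Ai',\qquad D_m\to\Ai'\qquad\text{locally uniformly in }\mathbb C.
\end{equation}
On the whole real line a crude bound will do.

\begin{lemma}\label{lem:bound}
For each $k\ge2$ there is a constant $C_k$ such that $|A_m(z)|+|D_m(z)|\le C_ke^{-kz}$
for all $z\in\mathbb R$ and $m\ge1$.
\end{lemma}

\begin{proof}
By \eqref{eq:PR}, $A_m$ and $A_m'$ are bounded on compact sets, uniformly in $m$. Let
$l>0$. On $[l^2,\infty)$ we have $V\ge l^2$, and $A_m$ vanishes at infinity. The maximum
principle for \eqref{eq:ode} gives $|A_m(z)|\le|A_m(l^2)|e^{-l(z-l^2)}$ there. Also
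$A_m'(z)=-\int_z^\infty VA_m$, and $0\le V\le z+z^2$ for $z\ge0$. Taking $l=k+1$, we obtain
the bound for $A_m$, $A_m'$ and $D_m$ on $z\ge0$.

On $[-2\nu^{2/3},0]$ we have $V\le0$ and $0\le V'\le1$. The energy
$H=(A_m')^2+(1-V)A_m^2$ satisfies $|H'|=|2A_mA_m'-V'A_m^2|\le2H$ there. So
$|A_m|+|A_m'|\le Ce^{-z}$ for all $z\ge-2\nu^{2/3}$. By the parity of $\psi_m$, the
left-hand side is symmetric about $z=-2\nu^{2/3}$, so this inequality holds on all of
$\mathbb R$. Together with \eqref{eq:AD} it gives the bound for $z\le0$.
\end{proof}

\section{Transformations of the Riemann-Hilbert problem for $Y$}

\subsection{First transformation: $Y\mapsto X_n$}

\begin{definition}
With $x=x(\zeta)=x_{\crit}+\zeta/(cn^{2/3})$ we define
\[ X_n(\zeta)=Y(x)\diag\big(w_{1,1}(x),\,w_{1,2}(x),\,w_{2,1}(x)^{-1},\,w_{2,2}(x)^{-1}\big). \]
\end{definition}

Then $X_{n,+}=X_{n,-}J$ on $\mathbb R$, and \eqref{eq:CD} becomes
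\begin{equation}\label{eq:KX}
 \frac{K_n(x(u),x(v))}{cn^{2/3}}=\frac{(e_3+e_4)^TX_{n,+}^{-1}(v)X_{n,+}(u)(e_1+e_2)}{2\pi i(u-v)}.
\end{equation}

\subsection{Second transformation: $X_n\mapsto R_n$}

Let $\xi_j=\eps_jc\sqrt n\,\big(x-(1-t)a_j-tb_j\big)$. Then $w_{1,j}w_{2,j}$ is a constant
multiple of $e^{-\xi_j^2/2}$. Let $\gamma_j(\zeta)$ be the multiple of
$(w_{1,j}/w_{2,j})^{1/2}$ with $\gamma_j(0)=1$. We have
\begin{equation}\label{eq:weights}
 w_{1,j}=\mathrm{const}\cdot\gamma_je^{-\xi_j^2/4},\qquad
 w_{2,j}^{-1}=\mathrm{const}\cdot\gamma_je^{\xi_j^2/4}.
\end{equation}
Expanding the quadratic polynomial $\log\gamma_j$ and using \eqref{eq:scaling} and
\eqref{eq:c2}, we find
\begin{equation}\label{eq:gamma}
 \log\gamma_j(\zeta)=-c_2n^{1/3}\zeta
 +n^{-1/3}\Big(\frac c2\big((1-t)L_j-tL_{j+2}\big)\zeta+\frac{2t-1}4\zeta^2\Big).
\end{equation}
In particular $\gamma_1/\gamma_2=e^{\tau_n\zeta}$ with $\tau_n\to0$.

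By \eqref{eq:scaling}, \eqref{eq:xcrit} and \eqref{eq:s-alt},
$\xi_j=2(np_j^*)^{1/2}+n^{-1/6}(\eps_j\zeta+2s_j/r_j)$. With
$\nu_j=n_j+\frac12=np_j^*+O(1)$, this gives
\begin{equation}\label{eq:zjn}
 z_{j,n}(\zeta):=\nu_j^{1/6}\big(\xi_j-2\nu_j^{1/2}\big)
 =(\nu_j/n)^{1/6}(\eps_j\zeta+2s_j/r_j)+O(n^{-1/3}),
\end{equation}
where the error term does not depend on $\zeta$. Since $(\nu_j/n)^{1/6}\to r_j^{2/3}$, the
coefficients of the affine function $z_{j,n}$ converge to those of $z_j$.

Define $N_n$, $G_n$, $f_{j,n}$, $g_{j,n}$ and $W_n$ as in Section~\ref{subsec:division},
from the blocks $\Psi^{(j)}=\Psi_{n_j}$ and the functions $z_{j,n}$ and $\gamma_j$. Compare
condition (3) of RH problem~\ref{rhp:Y} with \eqref{eq:hermiteinfty}, using
\eqref{eq:weights}. The powers and the Gaussian factors cancel, so for fixed $n$,
\[ X_nG_n^{-1}N_n^{-1}=\Lambda_n+O(1/\zeta)\qquad\text{uniformly as }\zeta\to\infty, \]
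with an invertible constant matrix $\Lambda_n$.

\begin{definition}
We define $R_n=\Lambda_n^{-1}X_nG_n^{-1}N_n^{-1}$.
\end{definition}

By Lemma~\ref{lem:division}, $R_n$ solves RH problem~\ref{rhp:R} with $W_n$ in place of
$W$. With the entire vectors $\pp_n,\qq_n$ of that lemma, \eqref{eq:KX} becomes
\begin{equation}\label{eq:Knpq}
 \frac{K_n(x(u),x(v))}{cn^{2/3}}=\frac{\gamma_2(u)}{\gamma_2(v)}\,\frac{\qq_n(v)\pp_n(u)}{u-v}.
\end{equation}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:mainproof}

\subsubsection*{Step 1: convergence of the jump matrix}

By \eqref{eq:fg}, \eqref{eq:PR} and \eqref{eq:zjn}, we have $f_{j,n}\to f_j$ and
$g_{j,n}\to g_j$ locally uniformly in $\mathbb C$. Hence $W_n\to W$ locally uniformly.
For any $k_1,k_2\ge2$, Lemma~\ref{lem:bound} gives
\[ |W_n(y)|\le C\exp\big(|\tau_ny|-k_1z_{1,n}(y)-k_2z_{2,n}(y)\big),\qquad y\in\mathbb R. \]
For $y\ge0$ take $k_1=2$ and $k_2$ large. For $y\le0$ take $k_2=2$ and $k_1$ large. In view of
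\eqref{eq:zjn}, we get $|W_n(y)|\le Ce^{-|y|}$ for all large $n$. Therefore
$W_n\to W$ in $L^2(\mathbb R)$ and in $L^\infty(\mathbb R)$.

\subsubsection*{Step 2: convergence of $R_n$}

Let $\rho_n=R_{n,+}-R_{n,-}=R_{n,-}W_n\in L^2$. Cauchy's formula gives $R_n=I+\Cau\rho_n$, so
$\rho_n=W_n+(\Cau_-\rho_n)W_n$. Subtracting \eqref{eq:SIE}, we obtain
\[ (1-\Top)(\rho_n-\rho)=(W_n-W)+(\Cau_-\rho_n)(W_n-W). \]
By Proposition~\ref{prop:invertible} and Step~1,
$\|\rho_n-\rho\|_2\le o(1)\,(1+\|\rho\|_2+\|\rho_n-\rho\|_2)$. Hence $\rho_n\to\rho$ in $L^2$. The
Cauchy-Schwarz inequality now gives, uniformly in $\mathbb C\setminus\mathbb R$,
\begin{equation}\label{eq:Rconv}
 |R_n(\zeta)-R(\zeta)|\le o(1)\,|\Im\zeta|^{-1/2}.
\end{equation}

\subsubsection*{Step 3: convergence of the kernel}

Fix $d>0$. The matrix $R$ is bounded. Since $\det R_n=\det R=1$, the entries of the
inverses are cubic polynomials in the entries of the matrices. So \eqref{eq:Rconv} and
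Step~1 imply
\[ |\pp_n-\pp|+|\qq_n-\qq|\le o(1)\,|\Im\zeta|^{-3/2}\qquad\text{on }|\zeta|=d. \]
On this circle $|\zeta^2-d^2|=2d\,|\Im\zeta|$. Thus the entire functions
$(\zeta^2-d^2)^2(\pp_n-\pp)$ and $(\zeta^2-d^2)^2(\qq_n-\qq)$ tend to zero uniformly on the
circle, and by the maximum principle also inside it. As $d$ is arbitrary,
$\pp_n\to\pp$ and $\qq_n\to\qq$ locally uniformly in $\mathbb C$, together with their
derivatives. Using $\qq_n(v)\pp_n(v)=\qq(v)\pp(v)=0$ and \eqref{eq:tacnodepq}, we conclude that
\[
 \frac{\qq_n(v)\pp_n(u)}{u-v}=\qq_n(v)\,\frac{\pp_n(u)-\pp_n(v)}{u-v}
 \longrightarrow\qq(v)\,\frac{\pp(u)-\pp(v)}{u-v}=K^{tacnode}(u,v),
\]
uniformly for bounded $u,v$, the diagonal included. Finally, \eqref{eq:gamma} shows that
$e^{c_2n^{1/3}(u-v)}\gamma_2(u)/\gamma_2(v)\to1$ uniformly for bounded $u,v$. In view of
\eqref{eq:Knpq}, this proves Theorem~\ref{thm:main}. \qed

\begin{thebibliography}{99}

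\bibitem{AFvM} M.~Adler, P.L.~Ferrari and P.~van Moerbeke, Nonintersecting random walks in
the neighborhood of a symmetric tacnode, Ann. Probab. 41 (2013), 2599--2647.

\bibitem{AGZ} G.W.~Anderson, A.~Guionnet and O.~Zeitouni, An Introduction to Random
Matrices, Cambridge University Press, 2010.

\bibitem{CD} T.O.~Conway and P.~Deift, Asymptotics of polynomials orthogonal with respect
to a logarithmic weight, SIGMA 14 (2018), 056.

\bibitem{DK} E.~Daems and A.B.J.~Kuijlaars, Multiple orthogonal polynomials of mixed type
and non-intersecting Brownian motions, J. Approx. Theory 146 (2007), 91--114.

\bibitem{Del} S.~Delvaux, The tacnode kernel: equality of Riemann-Hilbert and Airy
resolvent formulas, Int. Math. Res. Not. (2018); arXiv:1211.4845.

\bibitem{DKZ} S.~Delvaux, A.B.J.~Kuijlaars and L.~Zhang, Critical behavior of
non-intersecting Brownian motions at a tacnode, Comm. Pure Appl. Math. 64 (2011),
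1305--1383. We refer to the version arXiv:1009.2457.

\bibitem{FV} P.L.~Ferrari and B.~Vet\H o, Non-colliding Brownian bridges and the
asymmetric tacnode process, Electron. J. Probab. 17 (2012); arXiv:1112.5002.

\bibitem{FIK} A.S.~Fokas, A.R.~Its and A.V.~Kitaev, The isomonodromy approach to matrix
models in 2D quantum gravity, Comm. Math. Phys. 147 (1992), 395--430.

\bibitem{IIKS} A.R.~Its, A.G.~Izergin, V.E.~Korepin and N.A.~Slavnov, Differential equations
for quantum correlation functions, Internat. J. Modern Phys. B 4 (1990), 1003--1037.

\bibitem{Joh} K.~Johansson, Non-colliding Brownian motions and the extended tacnode
process, Comm. Math. Phys. 319 (2013), 231--267.

\bibitem{Kui} A.B.J.~Kuijlaars, The tacnode Riemann-Hilbert problem, Constr. Approx. 39
(2014), 197--222.

\bibitem{LW} K.~Liechty and D.~Wang, Two Lax systems for the Painlev\'e II equation, and
two related kernels in random matrix theory, SIAM J. Math. Anal. 48 (2016);
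arXiv:1601.01603.

\bibitem{DLMF} F.W.J.~Olver et al. (eds.), NIST Handbook of Mathematical Functions,
Cambridge University Press, 2010.

\bibitem{Pio} M.~Piorkowski, Riemann-Hilbert theory without local parametrix problems:
applications to orthogonal polynomials, arXiv:1910.00564.

\bibitem{Sze} G.~Szeg\H o, Orthogonal Polynomials, 4th ed., Amer. Math. Soc., 1975.

\bibitem{TW} C.A.~Tracy and H.~Widom, Level-spacing distributions and the Airy kernel,
Comm. Math. Phys. 159 (1994), 151--174.

\end{thebibliography}

\end{document}
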